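\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{The Exact Worst Case for Non-Empty Bins\\ with Simple Tabulation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $X$ of $m$ keys, each made of $c$ characters, is hashed into $n$ bins by a simple tabulation hash function $h$. Aamand and Thorup proved that the expected number of non-empty bins is within $m^{2-1/c}/n$ of its value $\mu_0$ under fully random hashing. We prove that
\[
\mu_0-\frac{3^c-3}{6e^2}\leq \E[|h(X)|]\leq\mu_0
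\]
for all $m$, all $c$, and all $n$ above an absolute constant. Both inequalities are best possible for every $c$. For fixed $c$ we also find the limit of the worst-case error at every load $m/n$. When $c$ may grow, we show that the probability that a bin is empty matches fully random hashing to within $o(1)$ on all inputs if and only if $2^c=o(n)$. The same holds for the bin of a query key, which is the case needed for Bloom filters.
\end{abstract}

\section{Introduction}
When a hash function $h:U\to[n]=\{0,\dots,n-1\}$ places a set $X\subseteq U$ of $m$ balls in $n$ bins, how many bins does it use? The answer governs the false positive rate of a Bloom filter~\cite{Bloom} and the number of keys stored by each table in Filter hashing~\cite{Fot}.

If $h$ is fully random, a given bin is non-empty with probability $p_0=1-(1-1/n)^m$, and the expected number of non-empty bins is $\mu_0=np_0$. An implementable hash function can be judged by how close it comes to these values on its worst input. For simple tabulation with $c$ characters, Aamand and Thorup~\cite{AT} proved that the probability $p$ that a given bin is non-empty satisfies
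\begin{equation}\label{old}
|p-p_0|\leq\frac{m^{2-1/c}}{n^2}.
\end{equation}
With $m=n$ and the common choice $c=4$, this allows $\E[|h(X)|]$ to miss $\mu_0$ by $n^{3/4}$ bins in either direction.

In this paper we determine the true worst case. The error always has the same sign, and for $c=4$ and large $n$ it is less than $1.76$ bins, whatever the number of balls.

\subsection{Simple tabulation hashing}
In simple tabulation~\cite{Zobrist,PT} we have $U=\Sigma^c$ for a finite alphabet $\Sigma$, and $n=2^r$. Given independent fully random tables $h_0,\dots,h_{c-1}:\Sigma\to[2^r]$, the key $x=(x[0],\dots,x[c-1])$ gets the hash value
\[
h(x)=h_0(x[0])\oplus\dots\oplus h_{c-1}(x[c-1]),
\]
where $\oplus$ is bitwise XOR. Throughout, $h$ denotes such a function. We do not assume that $c$ is constant, and implicit constants are absolute unless we say otherwise. Worst cases are taken over all alphabets.

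\subsection{Main Results}
We call $\lambda=m/n$ the \emph{load} and $D=\mu_0-\E[|h(X)|]=n(p_0-p)$ the \emph{deficit} of $X$.

\paragraph{The expected number of non-empty bins:} The following theorem replaces~\eqref{old}.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $X\subseteq\Sigma^c$ be a set of $m$ keys, let $y\in[n]$, and let $p=\Pr[y\in h(X)]$. Then $p\leq p_0$. If $n\geq n_0$ and $\bar\lambda=\min\{m/n,2\}$, then
\begin{equation}\label{mainineq}
p_0-p\leq\frac{3^c-3}{24n}\,\bar\lambda^2e^{-\bar\lambda}
\qquad\text{and hence}\qquad
0\leq\mu_0-\E[|h(X)|]\leq\frac{3^c-3}{6e^2}.
\end{equation}
For every $n$ and every $m\leq n$ we also have $p_0-p\leq 3^cm^2/(23n^3)$.
\end{thm}

We have $p=p_0$ when the keys differ in just one position. The next theorem shows that the other end of~\eqref{mainineq} is optimal too, and it gives the worst case at each load. Put $\psi(u)=e^u-1-u$.

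\begin{thm}\label{limit}
Fix $c\geq2$, and let $n\to\infty$ with $m/n\to\lambda\in[0,\infty]$. The largest deficit of a set of $m$ keys converges to $F_c(\lambda)$, where $F_c(\infty)=0$ and
\begin{align*}
F_2(\lambda)&=e^{-\lambda}\sup_{a\in\{2,3,\dots\}}\binom a2\psi(\lambda/a),\\
F_c(\lambda)&=e^{-\lambda}\max\left\{\frac{3^c-3}{24}\lambda^2,\ (2^{c-1}-1)\psi(\lambda/2)\right\}\qquad(c\geq3).
\end{align*}
\end{thm}

In particular, the first bound in~\eqref{mainineq} is asymptotically attained at every load in $(0,2]$, and the second at load $2$. (For $c=2$, let $a\to\infty$.) The worst inputs are boxes $[a]^{c-1}\times[b]$. For $c\geq3$ the worst choice jumps from unbounded $a$ to $a=2$ at a critical load, which is about $4.83$ when $c=3$.

We have not made $n_0$ explicit. However, pairwise independence gives $D\leq n\min\{1,\lambda^2\}$, which implies~\eqref{mainineq} whenever $3^c\geq70n$. Thus~\eqref{mainineq} is left open for only finitely many pairs $(n,c)$, and without exception
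\begin{equation}\label{alln}
0\leq D=O(3^c\min\{1,\lambda^2\}).
\end{equation}

\paragraph{The bin of a query ball:} In the \emph{query setting} we fix a key $q\notin X$ and condition on the value of $h(q)$. The bin $y$ may depend on this value, and $p$ is the conditional probability that $y\in h(X)$. The bound of~\cite{AT} for this setting is twice that in~\eqref{old}.

\begin{thm}\label{query}
In the query setting,
\begin{equation}\label{queryineq}
|p-p_0|\leq\frac{e^{\lambda}}6\cdot\frac{2^{c/2}m^{3/2}}{n^2}.
\end{equation}
For all $m$ we have $|p-p_0|=O((2^c/n)^{1/4})$, and $|p-p_0|=O((2^c/n)^{1/2})$ if $n\geq5^c$. Conversely, there is an absolute $\delta>0$ such that for $c\geq3$ and $2^c\leq m\leq\delta n$, some $X$ and $q$ have $p-p_0=\Omega(2^{c/2}m^{3/2}/n^2)$ for $y=h(q)$.
\end{thm}

We do not know whether the condition $n\geq5^c$ can be dropped. By~\eqref{queryineq} it can when $m=O(n)$.

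At $m=n$, the bound~\eqref{old} tends to zero only if $c=o(\log n)$. Our bounds give the exact number of characters that can be afforded.

\begin{cor}\label{threshold}
Let $n\to\infty$ and $c=c(n)$. The supremum of $|p-p_0|$ over all inputs of all sizes tends to $0$ if and only if $2^c=o(n)$. This holds both for a fixed bin and in the query setting.
\end{cor}

\paragraph{Concentration of the number of non-empty bins:} Since~\eqref{alln} covers all loads, it also controls the second moment.

\begin{thm}\label{conc}
For all $m$, $n$ and $c$, we have $\E[(|h(X)|-\mu_0)^2]=O(3^c\min\{m,n\}^2/n)$.
\end{thm}

For constant $c$, a deviation by $t$ therefore has probability $O(m^2/(nt^2))$. The lower tail bounds in~\cite{AT} contain this term, and it is argued there to be necessary. They also contain an exponential term, which at $m=n$ makes them trivial for $t\leq n^{1-1/(2c)}$. Theorem~\ref{conc} removes that term.

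\subsection{Projecting into Arbitrary Ranges}
If the desired number of bins is not a power of two, one hashes to a larger range $[2^r]$ and merges hash values into bins. A bin is then a set $S\subseteq[2^r]$, say of density $\rho=|S|/2^r$. The error bound of~\cite{AT} in this case is $O(m^{2-1/c}\rho^2)$. We improve it for $m\rho=O(1)$, the range used by Bloom filters.

\begin{thm}\label{ranges}
Let $p=\Pr[h(X)\cap S\neq\emptyset]$ and $p_0'=1-(1-\rho)^m$. Then $|p-p_0'|\leq e^{2m\rho}3^cm^2\rho^3/12$. In the query setting, where $S$ may depend on $h(q)$, we have $|p-p_0'|\leq e^{2m\rho}2^{c/2}m^{3/2}\rho^2/3$.
\end{thm}

\subsection{Alternatives and earlier work}
As far as we know,~\eqref{old} is the best published estimate of $p$ at constant load. The Chernoff bounds of P\v{a}tra\c{s}cu and Thorup~\cite{PT} have since been strengthened by Aamand et al.~\cite{AKKRT}, and Houen and Thorup~\cite{HT} bounded all moments of the number of balls in a bin, also for growing $c$. These results lose constant factors, so they do not locate $p$ to within $o(1)$. One can instead use a stronger scheme such as tornado tabulation~\cite{Tornado}, at the price of more table lookups.

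For $c=2$ the keys are the edges of a bipartite graph, and $1-p$ is the probability that a random colouring of its vertices with $n$ colours is proper. In this case $p\leq p_0$ is a theorem of Csikv\'ari and Lin~\cite{CL}, and an instance of Sidorenko's inequality. Our proof for general $c$ replaces fully random hashing by tabulation one output bit at a time. Each step is a form of the MacWilliams identity~\cite{Mac}.

At bounded load we use Whitney's broken circuit theorem~\cite{Whitney}, which Lazebnik~\cite{Laz} applied to extremal colouring problems. The factor $3^c$ is familiar from fourth moment bounds for tabulation~\cite{BCLMO,DKRT}. Our extremal problem concerns the higher additive energies of Schoen and Shkredov~\cite{SS}. Bounding one such energy by induction on the coordinates is a known method~\cite{KT,DGIM}. We need a version that bounds all of them simultaneously (Lemma~\ref{box}).

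\section{Applications}
\subsection{Bloom Filters}
Consider a Bloom filter with $k$ arrays of $n\geq m$ bits, each addressed by its own simple tabulation hash function. A key $q\notin X$ is a false positive if its bin is non-empty in every array. Since $p_0\geq(1-1/e)\lambda$ for $\lambda\leq1$, inequality~\eqref{queryineq} gives the following.

\begin{cor}
The false positive probability is at most $p_0^k\bigl(1+\sqrt{2^c/n}\bigr)^k$.
\end{cor}

With fully random hashing it is $p_0^k$. At constant load, the relative error per array in~\cite{AT} is $O(n^{-1/c})$.

\subsection{Filter Hashing}
In Filter hashing, a table with $n$ entries that is offered the set $X$ stores $|h(X)|$ keys and passes the rest on. If it is offered at least $n\ln(1/\eps)$ keys, then $\mu_0\geq(1-\eps)n$. By Theorem~\ref{conc}, at most $2\eps n$ entries stay vacant, except with probability $O(3^c/(\eps^2n))$.

\section{Preliminaries}
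We identify a key $x$ with the indicator vector of $\{(j,x[j]):j\in[c]\}$ in $V=\F_2^{[c]\times\Sigma}$. The $r$ output bits of $h$ are then independent, uniformly random linear functionals on $V$.

Let $L$ be a subspace of $V$. A \textbf{circuit} modulo $L$ is a minimal non-empty set of keys whose sum lies in $L$. A set containing no circuit is \textbf{independent}. Its keys have independent uniform hash values, even when we condition on the values of $h$ on $L$.

For a fixed bin we take $L=\{0\}$, and in the query setting we take $L=\{0,q\}$. Counting characters in position $0$ shows that a circuit of even size has sum $0$ and a circuit of odd size has sum $q$. So for a fixed bin all circuits have even size at least $4$, and in the query setting they have size at least $3$.

Let $N_k(v)$ be the number of tuples in $X^k$ with sum $v$, and let $T_k=N_k(0)$. If $\xi$ is a uniformly random linear functional and $Z=\sum_{x\in X}(-1)^{\xi(x)}$, then $N_k(v)=\E[(-1)^{\xi(v)}Z^k]$. As $|Z|\leq m$,
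\begin{equation}\label{fourier}
T_k=\E[Z^k]\qquad\text{and}\qquad N_k(v)\leq m^{k-j}T_j\quad\text{for even }j\leq k.
\end{equation}

\begin{lemma}[Dahlgaard et al.~\cite{DKRT}]\label{dkrt}
We have $T_{2j}\leq((2j-1)!!)^cm^j$. In particular, $T_4\leq3^cm^2$ and $T_6\leq15^cm^3$.
\end{lemma}

Order $X$ arbitrarily. A \textbf{broken circuit} is a circuit in $X$ with its largest key removed. The removed key is determined by the others, so distinct circuits give distinct broken circuits. Let $\cD$ be the family of subsets of $X$ that contain a broken circuit. We include the standard proof of the next lemma because Section~\ref{subbins} modifies it.

\begin{lemma}[Whitney~\cite{Whitney}]\label{whitney}
For a fixed bin, and in the query setting with $y=h(q)$,
\[
p-p_0=\sum_{A\in\cD}(-1/n)^{|A|}.
\]
\end{lemma}
\begin{proof}
Let $W$ be the set of keys of $X$ in bin $y$, and let $\chi=\sum_{A\subseteq W,\,A\notin\cD}(-1)^{|A|}$. If $W=\emptyset$, then $\chi=1$. Otherwise let $x$ be the largest key in $W$. If all but one of the keys of a circuit hash to $y$, then so does the last. Hence no broken circuit inside $W$ contains $x$, and adding or removing $x$ cancels the terms of $\chi$ in pairs. Sets outside $\cD$ are independent, so $1-p=\E[\chi]=\sum_{A\notin\cD}(-1/n)^{|A|}$. The same sum over all $A\subseteq X$ equals $1-p_0$.
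\end{proof}

In inductions on $c$, we write $X_a\subseteq\Sigma^{c-1}$ for the keys of $X$ with first character $a$, with that character deleted. We put $t_a=|X_a|/m$ and ignore empty $X_a$. The base case is $c=0$, where there is only one key.

\section{Proofs of main results}
We first state six technical lemmas, whose proofs are in Section~\ref{tech}. Throughout, let
\[
\eta=\sqrt{2^c/n}\qquad\text{and}\qquad\nu=2.9^c/n.
\]

\begin{lemma}\label{count}
For all $v\in V$ and $k\geq3$ we have $N_k(v)\leq2^{c/2}m^{k-3/2}$. Moreover, there is an absolute constant $K$ such that $N_k(v)\leq2.9^{2c}m^{k-3}$ for all $k\geq K$.
\end{lemma}

Let $\Gamma_k$ be $n^{1-k}$ times the number of circuits of size $k$ in $X$. In both settings there are at most $\max_vN_k(v)/k!$ such circuits. So Lemma~\ref{count} and~\eqref{fourier} give
\begin{equation}\label{gamma}
\Gamma_k\leq\frac{\eta\lambda^{k-3/2}}{k!}\quad(k\geq3),\qquad
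\Gamma_k\leq\frac{T_4\lambda^{k-4}}{n^3k!}\quad(k\geq4),\qquad
\Gamma_k\leq\frac{\nu^2\lambda^{k-3}}{k!}\quad(k\geq K).
\end{equation}

\begin{lemma}\label{hybrid}
For a fixed bin, $p\leq p_0$. Both for a fixed bin and in the query setting,
\begin{align}
|p-p_0|&\leq\sum_k\Gamma_k,\qquad\text{and}\label{hyb1}\\
|p-p_0|&\leq O\bigl(e^{-\lambda/2^K}+\sqrt\eta\bigr)\sum_{k<K}\Gamma_k+\sum_{k\geq K}\Gamma_k.\label{hyb2}
\end{align}
\end{lemma}

The remaining lemmas concern a fixed bin. The first of them handles heavy loads.

\begin{lemma}\label{heavy}
For every $\eps>0$ there is a $\Lambda$, independent of $c$, such that $D\leq\eps3^c$ whenever $n\geq\Lambda$ and $\lambda\geq\Lambda$.
\end{lemma}

At bounded load, the deficit is close to a weighted sum of the Poisson probabilities $\pi_k=e^{-\lambda}\lambda^k/k!$. Let $Q$ be the number of circuits of size $4$. For $v\neq0$, let $m_v=N_2(v)/2$ be the number of unordered pairs of keys with sum $v$. The weights are
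\[
w_2=\frac{2Q}{m^2}\qquad\text{and}\qquad w_k=\sum_{v\neq0}\Bigl(\frac{m_v}m\Bigr)^k\quad(k\geq3).
\]

\begin{lemma}\label{expansion}
If $\lambda\leq\Lambda$ and $\zeta:=5^c/n\leq1$, then $D=\sum_{k\geq2}\pi_kw_k+O_\Lambda(3^c\lambda^2\sqrt\zeta)$. For $c=2$ we may replace $\sqrt\zeta$ by $\zeta$.
\end{lemma}

To bound the weights we use the energies $\cE_k(X)=\sum_{v\in V}(N_2(v)/m)^k$. Since $T_4=24Q+3m^2-2m$ and $\cE_2(X)=T_4/m^2$,
\begin{equation}\label{wE}
w_2=\frac{\cE_2(X)-3+2/m}{12}\qquad\text{and}\qquad w_k=2^{-k}(\cE_k(X)-1)\quad(k\geq3).
\end{equation}
For $s\in[0,1/2]$ define
\[
\phi_k(s)=1+2(1-s)(2s)^{k-2}.
\]
Then $\phi_2(s)=3-2s$, the sequence $\phi_k(s)$ is non-increasing in $k$, and $1\leq\phi_k(s)\leq\min\{2,1+4s\}$ for $k\geq3$. In one position, $\cE_k([a])=1+\binom a2(2/a)^k=\phi_k(1/a)$ for $a\geq 2$. Energies multiply over positions, so a box $\prod_j[a_j]$ has energy $\prod_j\phi_k(1/a_j)$. The next lemma bounds the energies of any set by an average of such products, with the same average for every $k$.

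\begin{lemma}\label{box}
There are numbers $s_j(x)\in(0,1/2]$, for $j\in[c]$ and $x\in X$, such that for all integers $k\geq2$,
\[
\cE_k(X)\leq\frac1m\sum_{x\in X}\prod_{j\in[c]}\phi_k(s_j(x)).
\]
The products $\Pi(x)=\prod_js_j(x)$ satisfy $\Pi(x)\geq2^{-c}/m$ and $\sum_{x\in X}\Pi(x)\leq1$.
\end{lemma}

\begin{lemma}\label{weights}
For $c\geq2$ we have $T_4\leq(3-m^{-1/c})^cm^2$,
\[
w_2\leq\frac{3^c-3}{12}-\frac{3^c}{108}m^{-1/c},\qquad\text{and}\qquad\sum_{k\geq2}w_k\leq\frac{3^c-3}{12}+O(4^c/m).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Lemma~\ref{hybrid} gives $p\leq p_0$. Together with~\eqref{gamma} it also gives
\begin{equation}\label{crude}
D\leq\frac{T_4}{n^2}\sum_{k\geq4\text{ even}}\frac{\lambda^{k-4}}{k!}.
\end{equation}
For $\lambda\leq1$ the sum is at most $\cosh(1)-3/2<1/23$, which proves the last statement of the theorem.

We turn to~\eqref{mainineq}. If $c=1$ there are no circuits and $D=0$, so let $c\geq2$. With $\bar\pi=\bar\lambda^2e^{-\bar\lambda}/2\leq2e^{-2}$, we must show that $D\leq\bar\pi(3^c-3)/12$. For $\lambda\geq2$ the right side exceeds $3^c/70$. By Lemma~\ref{heavy} with $\eps=1/70$, we may therefore assume that $\lambda\leq\Lambda$ for an absolute constant $\Lambda\geq2$. Then $\bar\pi=\Theta(\lambda^2)$. Below, $o(\cdot)$ refers to $n\to\infty$ and is uniform in $c$ and $X$.

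Suppose first that $n<5^{6c}$. Then $c\to\infty$ and $m^{1/c}\leq5^6\Lambda$, so $T_4=o(3^cm^2)$ by Lemma~\ref{weights}. Now~\eqref{crude} gives $D=o(3^c\bar\pi)$, which suffices.

Suppose next that $n\geq5^{6c}$, so that $\zeta=5^c/n\leq n^{-5/6}$. Put $\gamma=0.42\bar\lambda\leq0.84$. We claim that $\pi_2\leq\bar\pi$ and that $\pi_k\leq\gamma\bar\pi$ for $k\geq3$. The first holds because $\lambda^2e^{-\lambda}$ is largest at $\lambda=2$. For the second, if $\lambda\leq2$, then $\pi_k\leq\pi_3=\lambda\bar\pi/3$. If $\lambda\geq2$, we use that $k^ke^{-k}/k!$ decreases in $k$ to get $\pi_k\leq k^ke^{-k}/k!\leq4.5e^{-3}<0.84\bar\pi$. By the claim and Lemma~\ref{weights},
\[
\sum_{k\geq2}\pi_kw_k\leq\bar\pi\Bigl((1-\gamma)w_2+\gamma\sum_{k\geq2}w_k\Bigr)
\leq\bar\pi\Bigl(\frac{3^c-3}{12}-\Omega(3^cn^{-1/c})+O(3^c\zeta)\Bigr),
\]
where we used $\gamma/m=O(1/n)$. Finally, $\sqrt\zeta\leq n^{-5/12}=o(n^{-1/c})$ if $c\geq3$, and $\zeta=o(n^{-1/c})$ for all $c\geq2$. So for large $n$ the negative term outweighs both the last term and the error in Lemma~\ref{expansion}.
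\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{limit}}]
The cases $\lambda=0$ and $\lambda=\infty$ follow from Theorem~\ref{main} and Lemma~\ref{heavy}. Otherwise $m\to\infty$, and Lemma~\ref{expansion} gives $D=\sum_k\pi_kw_k+o(1)$ uniformly in $X$. The total weight is bounded and each $\pi_k$ is $1$-Lipschitz in the load, so we may evaluate $\pi_k$ at the limit $\lambda$. Put $d=c-1$, $u=\lambda/2$, and
\[
g(s)=\sum_{k\geq2}\frac{u^k}{k!}\bigl(\phi_k(s)^d-1\bigr).
\]
Then $g(0)=(3^c-3)\lambda^2/24$ and $g(1/2)=(2^d-1)\psi(u)$. For $c=2$ we have $g(1/a)=\binom a2\psi(\lambda/a)$.

\emph{The lower bound.} Fix $a\geq2$, and let $X$ contain the box $[a]^d\times[\lfloor m/a^d\rfloor]$. Adding keys does not decrease $Q$ or any $m_v$. Hence~\eqref{wE} gives $w_k\geq2^{-k}(\phi_k(1/a)^d-1)-o(1)$ for each $k\geq2$, and so $D\geq e^{-\lambda}g(1/a)-o(1)$. As $g$ is continuous, the supremum of $e^{-\lambda}g(1/a)$ over $a$ is at least $F_c(\lambda)$.

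\emph{The upper bound for $c\geq3$.} Apply Lemma~\ref{box}, and let $x\in X$ be uniformly random. Then $\E[\min_js_j(x)]\leq\E[\Pi(x)]^{1/c}\leq m^{-1/c}$. We bound the factor belonging to the smallest $s_j(x)$ by $3$ if $k=2$, and by $1+4s_j(x)$ if $k\geq3$. By the AM--GM inequality, the product of the other $d$ factors is at most the average of their $d$th powers. Let $s$ be a uniformly random one of these other $d$ numbers $s_j(x)$. By~\eqref{wE},
\[
w_k\leq2^{-k}\bigl(\E[\phi_k(s)^d]-1+o(1)\bigr)
\]
uniformly in $k\geq2$. Thus $D\leq e^{-\lambda}\E[g(s)]+o(1)$, and it remains to prove that
\begin{equation}\label{ends}
g(s)\leq\max\{g(0),g(1/2)\}\qquad\text{for all }s\in[0,1/2].
\end{equation}

First let $u\geq2.4$. Put $z=2s$ and $t=(6z-z^2)/5\in[0,1]$. We show that $g(s)\leq(1-t)g(0)+tg(1/2)$. We have $\phi_2(s)^2=9(1-t)+4t$, so convexity of the power $d/2\geq1$ gives $\phi_2(s)^d\leq(1-t)3^d+t2^d$. This settles the term $k=2$.

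For the other terms, let $\kappa$ be a Poisson variable with parameter $u$, conditioned on $\kappa\geq3$. We need $\E[\phi_\kappa(s)^d-1]\leq t(2^d-1)$. The same convexity gives $\phi^d-1\leq(2^d-1)(\phi^2-1)/3$ for $\phi\in[1,2]$, so it is enough to show that $\E[\phi_\kappa(s)^2-1]\leq3t$. At $u=2.4$ we have $\Pr[\kappa=3]<0.5$ and $\Pr[\kappa\leq4]<0.8$, and both probabilities decrease in $u$. Also,
\[
\phi_k(s)^2-1\leq z(2-z)(2z^{k-3}+z^{2k-6})\qquad(k\geq3),
\]
and the right side is non-increasing in $k$. Giving $k=3,4,5$ the probabilities $0.5,0.3,0.2$ therefore yields
\[
\E[\phi_\kappa(s)^2-1]\leq\frac{z(2-z)(15+6z+7z^2+2z^4)}{10}
=3t-\frac{z(1-z)(6+3z-5z^2+2z^3-2z^4)}{10}\leq3t.
\]

At $u=2.4$ we have $\psi(u)<7.63<\frac83\cdot\frac{u^2}2$. Since $(3^d-1)/(2^d-1)\geq8/3$, this gives $g(1/2)\leq g(0)$, and so $g(s)\leq g(0)$ at this value of $u$. The ratio $g(s)/g(0)$ is non-decreasing in $u$, so $g(s)\leq g(0)$ for all $u\leq2.4$ as well. This proves~\eqref{ends}.

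\emph{The upper bound for $c=2$.} View $X$ as the edge set of a bipartite graph. For an edge $x$, let $a_x\leq b_x$ be the degrees of its endpoints. Put $\beta_k(a)=\binom a2a^{-k}$. Since $\sum_{k\geq2}\pi_k\beta_k(a)\leq F_2(\lambda)$ for all integers $a\geq1$, it suffices to show that
\begin{equation}\label{graph}
\sum_{k\geq2}\pi_kw_k\leq\frac1m\sum_{x\in X}\sum_{k\geq2}\pi_k\beta_k(a_x)+o(1).
\end{equation}
Let $Q_x$ be the number of $4$-cycles through $x$. Each is determined by its edge opposite to $x$, so $Q_x\leq(a_x-1)b_x$ and $Q_x\leq m-b_x$. Together these give $Q_x\leq m(1-1/a_x)=2m\beta_2(a_x)$. As $4Q=\sum_xQ_x$, we get $w_2\leq\frac1m\sum_x\beta_2(a_x)$.

Now consider $k\geq3$. Since $\sum_v(m_v/m)^2\leq9/4$, the vectors with $m_v\leq m^{3/4}$ contribute $o(1)$ to $\sum_{k\geq3}w_k$. If $v$ involves both positions, then $m_v\leq2$. So each remaining $v$ is a pair $\{i,i'\}$ of vertices on one side, and $m_v$ is their number of common neighbours. Both vertices are \emph{heavy}, meaning that their degrees exceed $m^{3/4}$. The numbers $\deg(j)/m$ over the vertices $j$ of the other side sum to $1$, so Jensen's inequality gives
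\[
\Bigl(\frac{m_v}m\Bigr)^k=\Bigl(\sum_{j\sim i,i'}\frac{\deg(j)}m\cdot\frac1{\deg(j)}\Bigr)^k\leq\frac1m\sum_{j\sim i,i'}\deg(j)^{1-k}.
\]
An edge $ij$ leaves at most $\deg(j)-1$ choices of $i'$, and this counts each pair $\{i,i'\}$ twice. So the remaining vectors contribute at most $\frac1m\sum\beta_k(\deg(j))$ to $w_k$, the sum being over adjacent ordered pairs $(i,j)$ with $i$ heavy. At most $\sqrt m$ edges have two heavy endpoints, and they contribute $o(1)$ in total because $\sum_{k\geq2}\beta_k(a)\leq1/2$. Every other edge $x$ occurs at most once, and then with $\deg(j)=a_x$. This proves~\eqref{graph}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{query}}]
By~\eqref{gamma} and~\eqref{hyb1}, we have $|p-p_0|\leq\eta\sum_{k\geq3}\lambda^{k-3/2}/k!$. This gives~\eqref{queryineq}, and also $|p-p_0|\leq\eta e^\lambda$.

We may assume that $\eta<1$. For $\lambda\leq\lambda_0:=\frac12\ln(1/\eta)$ the error is at most $\sqrt\eta$. For larger $\lambda$, apply this bound to a subset of $\lfloor\lambda_0n\rfloor$ keys. The subset alone misses the bin with probability $O(\sqrt\eta)$, so both $1-p$ and $1-p_0$ are $O(\sqrt\eta)$. This argument applies to a fixed bin too.

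If $n\geq5^c$, then $\nu\leq\eta$. For $\lambda\leq\ln(1/\eta)$ we have $\sqrt\eta\leq e^{-\lambda/2}$, so~\eqref{gamma} and~\eqref{hyb2} give
\[
|p-p_0|\leq O\bigl(e^{-\lambda/2^K}(1+\lambda^K)\eta\bigr)+\eta^2e^\lambda=O(\eta).
\]
For larger loads we again pass to a subset.

For the lower bound, let $q$ be the key whose characters are all $0$, and let $t=\lfloor\sqrt{m/(3\cdot2^{c-3})}\rfloor\geq1$. Let $X\not\ni q$ be any set of $m$ keys containing
\[
\{(a,b,0),\,(a,0,b),\,(0,a,b):1\leq a,b\leq t\}\times\{0,1\}^{c-3}.
\]
We obtain three keys with sum $q$ by starting them with $(a,b,0)$, $(a,0,b')$ and $(0,b,b')$, and choosing the binary parts of the first two freely. So the number $\tau$ of circuits of size $3$ is at least $4^{c-3}t^3=\Omega(2^{c/2}m^{3/2})$. In Lemma~\ref{whitney}, the sets of size $2$ contribute $\tau/n^2=\Omega(\eta\lambda^{3/2})$. By a union bound over broken circuits, the larger sets contribute at most
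\[
(e^\lambda-1)\Gamma_3+e^\lambda\sum_{k\geq4}\Gamma_k=O(\eta\lambda^{5/2})
\]
in absolute value when $\lambda\leq1$. The claim follows for small enough $\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{threshold}}]
We have just seen that $|p-p_0|=O(\sqrt\eta)$ in both settings. Conversely, suppose that $2^c\geq\eps n$ along a subsequence, where we may take $\eps$ to be a small fixed power of two. Write $m=\eps n=2^j$. We use only $j$ positions and keep the others constant. In the query setting, Theorem~\ref{query} gives an error of $\Omega(\eps^2)$. For a fixed bin, take $X=\{0,1\}^j$. Every three keys lie in a circuit of size $4$, so $Q=\frac14\binom m3$. Lemma~\ref{whitney} gives $p_0-p\geq Q/n^3-\sum_{k\geq4}\eps^k/k!=\Omega(\eps^3)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{conc}}]
Let $n\geq2$, and let $M=n-|h(X)|$. Two distinct bins $y,y'\in\F_2^r$ become one bin in the quotient by $\{0,y\oplus y'\}$, and composing $h$ with the quotient map gives simple tabulation into $n/2$ bins. Let $D'$ be the deficit of $X$ with $n/2$ bins. Then $\E[M(M-1)]$ exceeds its fully random value by $2(n-1)D'$, while $\E[M]$ exceeds its fully random value by $D$. Hence
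\[
\E[(|h(X)|-\mu_0)^2]=V_0+2(n-1)D'+\bigl(1-2(n-\mu_0)\bigr)D\leq V_0+2nD'+D,
\]
where $V_0$ is the fully random variance. With fully random hashing, the indicators of empty bins are negatively correlated, so $V_0\leq n$. Rethrowing one ball changes the count by at most $1$, and only with probability at most $2m/n$, so the Efron--Stein inequality gives $V_0\leq m^2/n$. Now apply~\eqref{alln} to $D$ and $D'$.
\end{proof}

\subsection{Proofs of technical lemmas}\label{tech}

\begin{proof}[\textbf{Proof of Lemma~\ref{count}}]
For the first bound it suffices to treat $k=3$, as we can fix the other $k-3$ keys. We show by induction on $c$ that at most $2^{c/2}\sqrt{|A||B||C|}$ triples in $A\times B\times C$ have sum $v$. Define unit vectors by $f_a=\sqrt{|A_a|/|A|}$, $g_a=\sqrt{|B_a|/|B|}$ and $l_a=\sqrt{|C_a|/|C|}$. We must show that $\sum f_ag_{a'}l_{a''}\leq\sqrt2$, where the sum is over the triples of first characters that are compatible with $v$.

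If there are such triples, then $v$ has one or three characters in the first position. With one character $o$, the triples are $(o,o,o)$ and the permutations of $(o,a,a)$ for $a\neq o$. Put $f'=\sqrt{1-f_o^2}$, and define $g'$ and $l'$ likewise. By Cauchy--Schwarz the sum is at most
\[
f_o(g_ol_o+g'l')+f'(g_ol'+g'l_o)\leq f_o+f'\leq\sqrt2.
\]
With three characters, the triples are their six orderings, and Cauchy--Schwarz bounds the sum by $(\sum_{a<b}(g_al_b+g_bl_a)^2)^{1/2}\leq\sqrt2$.

For the second bound, let $K$ be a large even integer, and put $\alpha=1-3/K$ and $\beta=1/\alpha-1=3/(K-3)$. We claim that
\begin{equation}\label{cosh}
\frac{\ln\cosh u}u\leq\Bigl(1+\frac{1.43}K\Bigr)\Bigl(\frac uK\Bigr)^\beta\qquad\text{for all }u>0.
\end{equation}
For $u\leq3$, the left side is at most $0.77\min\{u,1\}$ and the right side is at least $K^{-\beta}\min\{u,1\}$, where $K^{-\beta}\to1$ as $K\to\infty$. For $u\geq3$, the left side is at most $1-0.69/u$ and the right side is at least $1+\ln(1+1.43/K)+\beta\ln(u/K)$. The difference between these two bounds is smallest at $u=0.69/\beta$. There it equals $(4.43+3\ln0.23+o(1))/K$, which is positive since $3\ln0.23>-4.41$. This proves~\eqref{cosh} for a suitable $K$.

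Let $\sigma_a$ be independent uniform signs. Using $s^K\leq e^{K(|s|-1)}\leq2e^{-K}\cosh(Ks)$ and then~\eqref{cosh},
\[
\E\Bigl[\Bigl(\sum_a\sigma_at_a^\alpha\Bigr)^K\Bigr]\leq2e^{-K}\prod_a\cosh(Kt_a^\alpha)\leq2e^{-K}\prod_ae^{(K+1.43)t_a}=2e^{1.43}<2.9^2.
\]
Now write $Z=\sum_a\sigma_aZ_a$, where $Z_a$ is the corresponding sum for $X_a$ and the signs are independent of the $Z_a$. Expand the $K$th power and apply H\"older's inequality to each term in which all signs cancel. This gives $\E[Z^K]\leq\E[(\sum_a\sigma_a\|Z_a\|_K)^K]$. By induction on $c$ we get $T_K\leq2.9^{2c}m^{\alpha K}=2.9^{2c}m^{K-3}$, and~\eqref{fourier} extends the bound to all $k\geq K$ and all $v$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{hybrid}}]
We begin with an arbitrary set $Y$ of keys and an arbitrary subspace $L$. Let $\xi_1,\dots,\xi_r$ be independent linear functionals, each uniformly random subject to prescribed values on $L$, and let $y\in\F_2^r$. For $0\leq i\leq r$ put
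\[
Y_i=\{x\in Y:\xi_j(x)=y_j\text{ for all }j\leq i\},\qquad\theta_i=2^i/n,\qquad\Phi_i=\E[(1-\theta_i)^{|Y_i|}],
\]
with $0^0=1$. Thus $\Phi_i$ is the probability that bin $y$ is empty when the first $i$ bits come from $\xi_1,\dots,\xi_i$ and the others are fully random. For $Y=X$, in either of our two settings, $\Phi_0=1-p_0$ and $\Phi_r=1-p$.

Form $W_i$ by keeping each key of $Y_i$ independently with probability $\theta_i$. Let $\mathcal Z_i$ be the event that $W_i$ is non-empty and has its sum in $L$. For $i<r$, let $\sigma_x=-1$ if $\xi_{i+1}(x)=y_{i+1}$, and let $\sigma_x=1$ otherwise. Then
\[
(1-\theta_{i+1})^{|Y_{i+1}|}=\prod_{x\in Y_i}(1-\theta_i+\theta_i\sigma_x)=\sum_{A\subseteq Y_i}\theta_i^{|A|}(1-\theta_i)^{|Y_i|-|A|}\prod_{x\in A}\sigma_x.
\]
The expectation of $\prod_{x\in A}\sigma_x$ over $\xi_{i+1}$ is $\pm1$ if the sum of $A$ is in $L$, and $0$ otherwise. The term $A=\emptyset$ gives $\Phi_i$. Therefore $|\Phi_{i+1}-\Phi_i|\leq\Pr[\mathcal Z_i]$. If $L=\{0\}$, then every set with sum in $L$ has even size, so the sign is always $+1$. In that case $\Phi_{i+1}-\Phi_i=\Pr[\mathcal Z_i]\geq0$, which proves that $p\leq p_0$.

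On $\mathcal Z_i$, the set $W_i$ contains a circuit $C$ modulo $L$. Any $|C|-1$ keys of $C$ are independent, so
\begin{equation}\label{circ}
\Pr[C\subseteq W_i]\leq2^{-i(|C|-1)}\theta_i^{|C|}=\theta_in^{1-|C|}.
\end{equation}
Since $\sum_{i<r}\theta_i<1$, summing over the circuits $C\subseteq Y$ gives
\begin{equation}\label{general}
|\Phi_i-\Phi_0|\leq\sum_Cn^{1-|C|}\qquad(0\leq i\leq r).
\end{equation}
This includes~\eqref{hyb1}.

For~\eqref{hyb2}, let $Y=X$, and let $L$ be $\{0\}$ or $\{0,q\}$. By~\eqref{circ} it suffices to show, for each $i<r$ and each circuit $C$ with $|C|<K$, that
\begin{equation}\label{cond}
\Pr[\mathcal Z_i\mid C\subseteq W_i]=O\bigl(e^{-\lambda/2^K}+\sqrt\eta\bigr).
\end{equation}
We may assume that $\eta<1$. Let $L'$ be the span of $L$ and $C$, so that $|L'|\leq2^K$. Condition on the values of $\xi_1,\dots,\xi_i$ on $L'$ and on the sampling decisions for the keys of $C$. These determine whether $C\subseteq W_i$. Let $\xi$ be a new functional, uniformly random subject to vanishing on $L'$. For any $Y'\subseteq X$, the conditional probability that the sum of $W_i$ lies in $L'$ is
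\[
\E\Bigl[\prod_{x\in W_i}(-1)^{\xi(x)}\Bigr]=\E\bigl[(1-2\theta_i)^{|\{x\in Y_i:\,\xi(x)=1\}|}\bigr]\leq\E\bigl[(1-2\theta_i)^{|\{x\in Y_i\cap Y':\,\xi(x)=1\}|}\bigr].
\]
The decisions for $C$ play no role here, because $\xi$ vanishes on $C$. The last expression is $\Phi_{i+1}$ for the set $Y'$ and the subspace $L'$, with $\xi$ as the next functional and $1$ as the next target bit.

The keys of $X$ meet at least $m/2^K-1$ non-zero cosets of $L'$. Let $Y'$ consist of keys from $m'$ distinct non-zero cosets, one from each, where
\[
m'=\max\bigl\{0,\lfloor\min\{m/2^K-1,\tfrac n2\ln(1/\eta)\}\rfloor\bigr\}.
\]
The circuits of $Y'$ modulo $L'$ have size at least $3$, and each has one of at most $2^K$ sums. By Lemma~\ref{count}, the right side of~\eqref{general} for $Y'$ and $L'$ is at most $2^K\eta e^{m'/n}$. So the probability in question is at most $e^{-m'/n}+2^K\eta e^{m'/n}$, which gives~\eqref{cond}.
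\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{heavy}}]
Since $D\leq n$, we may assume that $3^c\leq n/\eps$. Then $\eta$ and $\nu$ are $O_\eps(n^{-0.03})$. Put $\ell=\ln(1/\nu)$ and $\lambda_0=\ell+\ln\ell$. As $n\to\infty$ we have $\ell\to\infty$ and $\lambda_0=O(\log n)$, uniformly in $c$. For $1\leq\lambda\leq\lambda_0$, the bounds~\eqref{gamma} and~\eqref{hyb2} give
\[
\frac D{3^c}\leq O\bigl(\lambda^K(e^{-\lambda/2^K}+\sqrt\eta)\bigr)+\frac{\nu e^\lambda}{\lambda^3}=O(\lambda^Ke^{-\lambda/2^K})+o(1).
\]
Here we used that $\nu e^\lambda/\lambda^3$ is largest at an endpoint of the interval, and so is at most $\max\{e\nu,\ell^{-2}\}$. This proves the lemma for $\lambda\leq\lambda_0$.

For $\lambda>\lambda_0$, take a subset of $\lfloor\lambda_0n\rfloor$ keys. By the above, its deficit is $o(3^c)$. The deficit of $X$ is at most the expected number of bins missed by this subset, which is at most $ne^{1-\lambda_0}+o(3^c)=e\cdot2.9^c/\ell+o(3^c)=o(3^c)$.
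\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{expansion}}]
In this proof, implicit constants may depend on $\Lambda$. A \emph{triple} will mean a broken circuit of size $3$, and a \emph{book} is a non-empty family of triples that all contain one common pair of keys. We approximate the indicator of $A\in\cD$ by inclusion--exclusion over books only:
\[
b(A)=\sum_{\text{books }\mathcal F:\ \bigcup\mathcal F\subseteq A}(-1)^{|\mathcal F|+1}.
\]

\emph{The main term.} There are $Q$ books with one triple. To count the others, fix $v\neq0$ and order the $m_v$ disjoint pairs with sum $v$ by their larger keys. The triples containing one of these pairs are obtained exactly by adding the smaller key of a later pair. So for $j\geq2$ there are $\sum_v\binom{m_v}{j+1}$ books with $j$ triples. A book with $j$ triples covers $j+2$ keys, and hence
\[
-n\sum_{A\subseteq X}b(A)\Bigl(-\frac1n\Bigr)^{|A|}=\frac n{n-1}\Bigl(1-\frac1n\Bigr)^m\biggl(\frac Q{(n-1)^2}+\sum_{v\neq0}\sum_{k\geq3}\binom{m_v}k\frac1{(n-1)^k}\biggr).
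\]
Replace $\binom{m_v}k$ by $m_v^k/k!$, which changes it by at most $m_v^{k-1}/(k-2)!$. Then replace $n-1$ by $n$, and $(1-1/n)^m$ by $e^{-\lambda}$. The result is $\sum_k\pi_kw_k$. Since $Q\leq T_4$, $\sum_vm_v^2\leq T_4$ and $m_v\leq\Lambda n$, the total change is $O(T_4/n^3)$.

\emph{The error for one set $A$.} Let $\cB$ be the family of triples inside $A$, and let $\partial\cB$ be the set of pairs of keys that they cover. A pair lying in $j\geq1$ of these triples contributes $1-j$ to $b(A)$ through books of size at least $2$. So $b(A)=|\partial\cB|-2|\cB|$. This expression changes by at most $2$ when a triple is deleted from $\cB$.

Call two triples \emph{distant} if they share at most one key. Call a set of four keys \emph{dense} if it contains at least three triples. If $\cB\neq\emptyset$, delete one triple from a distant pair for as long as there is such a pair. What remains is non-empty, and any two of its members share two keys. It is therefore a book, or it consists of three or four triples in a dense set. The expression above then equals $1$, $0$ or $-2$, respectively. It follows that for every $A$,
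\[
|\mathbf 1[A\in\cD]-b(A)|\leq2\,\#\{\text{distant pairs}\}+3\,\#\{\text{dense sets}\}+\#\{\text{broken circuits of size}\geq5\},
\]
where all three are counted inside $A$.

\emph{Summing the errors.} We sum this bound with weights $n^{-|A|}$. A configuration on $j$ keys receives total weight at most $e^\lambda n^{-j}$. By~\eqref{fourier} and Cauchy--Schwarz, there are at most $T_4^2\leq T_2T_6=mT_6$ pairs of disjoint triples. At most $\sum_{x\in X}N_3(x)^2\leq T_6$ pairs of triples share exactly one key. There are at most $m^{k-6}T_6/k!$ circuits of size $k\geq6$. Together these contribute $O(T_6/n^5)$.

Let $H$ be the number of dense sets. In a dense set, three triples share a key $x$. The other three keys form a triangle in the graph whose edges are the pairs $\{x',x''\}$ with $x+x'+x''\in X$. This graph has at most $N_3(x)$ edges, and so at most $N_3(x)^{3/2}$ triangles. Since $\sum_{x\in X}N_3(x)=T_4$, Cauchy--Schwarz gives $H\leq\sqrt{T_4T_6}$.

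If $c=2$, then $H=0$. Indeed, when $x+x'+x''$ is a key, $x'$ and $x''$ agree in every position where both differ from $x$. So a dense set has at most two characters in each position. For $c=2$ this makes it a single circuit, which contains only one triple.

By Lemma~\ref{whitney} we conclude that $D=\sum_k\pi_kw_k+O(T_4/n^3+T_6/n^4+H/n^3)$. By Lemma~\ref{dkrt}, the first two error terms are $O(3^c\lambda^2\zeta)$ and the last is $O(3^c\lambda^2\sqrt\zeta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{box}}]
For sets $A,B$ of keys, let $R_{A,B}(v)$ be the number of pairs in $A\times B$ with sum $v$. Then $\sum_vR_{A,B}(v)^k$ counts the pairs of tuples $(x_i)\in A^k$ and $(x_i')\in B^k$ with $x_1+x_i=x_1'+x_i'$ for all $i$. Grouping the tuples by these differences and applying Cauchy--Schwarz gives
\begin{equation}\label{cs}
\sum_vR_{A,B}(v)^k\leq(|A||B|)^{k/2}\sqrt{\cE_k(A)\cE_k(B)}.
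\end{equation}

We use induction on $c$. Put $z_a=t_a\cE_k(X_a)$, and write $v'$ for the part of $v$ outside the first position. If $v$ vanishes in the first position, then $N_2(v)/m=\sum_at_aR_{X_a,X_a}(v')/|X_a|$. By convexity, such vectors contribute at most $\sum_az_a$ to $\cE_k(X)$. If $v$ has the two characters $a,b$ in the first position, then $N_2(v)=2R_{X_a,X_b}(v')$. Thus~\eqref{cs} gives
\begin{equation}\label{step}
\cE_k(X)\leq\sum_az_a+2^k\sum_{a<b}(t_at_b)^{(k-1)/2}\sqrt{z_az_b}.
\end{equation}
If all $t_a\leq1/2$, put $s_a=t_a$. If instead $t_o>1/2$ for some $o$, put $s_o=1/2$ and $s_a=t_a/(2-2t_o)$ for $a\neq o$. In both cases $t_a/2\leq s_a\leq1/2$ and $\sum_as_a\leq1$. Moreover $t_at_b\leq s_as_b$ for $a\neq b$, because $4t_o(1-t_o)\leq1$. By the AM--GM inequality,
\[
2(s_as_b)^{(k-1)/2}\sqrt{z_az_b}\leq s_a^{k-2}s_bz_a+s_b^{k-2}s_az_b.
\]
Inserting this in~\eqref{step} yields
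\[
\cE_k(X)\leq\sum_az_a\bigl(1+2^{k-1}s_a^{k-2}(1-s_a)\bigr)=\sum_at_a\phi_k(s_a)\cE_k(X_a).
\]
The numbers $s_a$ do not depend on $k$. For a key $x$ with first character $a$, let $s_0(x)=s_a$, and take the other $s_j(x)$ from the induction hypothesis for $X_a$. The two claims about $\Pi$ follow inductively from $s_a\geq t_a/2$ and $\sum_as_a\leq1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{weights}}]
Fix $x\in X$, and let $s_j=s_j(x)$ and $\Pi=\Pi(x)$ be as in Lemma~\ref{box}. Two uses of AM--GM give $\prod_j(3-2s_j)\leq(3-2\Pi^{1/c})^c\leq(3-m^{-1/c})^c$, which proves the bound on $T_4$. In particular $\cE_2(X)\leq3^c-3^{c-1}m^{-1/c}$. Since $1/m\leq m^{-1/c}$ and $3^{c-1}-2\geq3^{c-2}$, the bound on $w_2$ follows from~\eqref{wE}.

For the total weight, put $s=\sum_js_j$ and $f_{k,j}=\phi_k(s_j)-1$. For $k\geq3$ we have $0\leq f_{k,j}\leq\min\{1,4s_j\}$, and a geometric series gives $\sum_{k\geq3}2^{-k}f_{k,j}=s_j/2$. Expand $\prod_j(1+f_{k,j})-1$ as a sum of products over the non-empty sets $J\subseteq[c]$. Bound the product for $J=[c]$ by $4^c\Pi$, and each of the other $2^c-2$ products by the average of its factors. By symmetry,
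\begin{equation}\label{high}
\sum_{k\geq3}2^{-k}\Bigl(\prod_j\phi_k(s_j)-1\Bigr)\leq\frac{2^c-2}{2c}\,s+4^c\Pi.
\end{equation}
Next, $\prod_j\phi_2(s_j)=\E[3^{c-B}]$, where $B$ is a sum of independent Bernoulli variables with means $s_j$. By convexity, $3^{c-B}\leq3^c-\frac{3^c-3}{c-1}B$ when $B\leq c-1$. When $B=c$, which has probability $\Pi$, this inequality fails by at most $3^c$. Hence
\begin{equation}\label{low}
\frac1{12}\Bigl(\prod_j\phi_2(s_j)-3\Bigr)\leq\frac{3^c-3}{12}-\frac{3^c-3}{12(c-1)}\,s+3^c\Pi.
\end{equation}
We have $\frac{2^c-2}{2c}\leq\frac{3^c-3}{12(c-1)}$. This is checked directly for $c=2,3,4$, and follows from $6(2^c-2)\leq3^c-3$ for $c\geq5$. Now add~\eqref{high} and~\eqref{low} and average over $x$. The average of $\Pi(x)$ is at most $1/m$, so~\eqref{wE} and Lemma~\ref{box} give the result.
\end{proof}

\section{Bins that consist of many hash values}\label{subbins}
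When the bin is a set $S$ of hash values, it may receive all but one of the keys of a circuit. Lemma~\ref{whitney} then fails, but its proof still gives an inequality.

\begin{proof}[\textbf{Proof of Theorem~\ref{ranges}}]
Let $W=\{x\in X:h(x)\in S\}$, and define $\chi$ as in the proof of Lemma~\ref{whitney}. Then $\E[\chi]=\sum_{A\notin\cD}(-\rho)^{|A|}$. This differs from $1-p_0'$ by at most $\Delta:=\sum_{A\in\cD}\rho^{|A|}$.

Suppose that $W$ is non-empty with largest key $x$, and pair each $A\subseteq W\setminus\{x\}$ with $A\cup\{x\}$. A term of $\chi$ fails to cancel only if $A\notin\cD$ and $A\cup\{x\}\in\cD$. In that case $A\cup\{x\}$ is independent, since a circuit in it would have $x$ as its largest key and would leave a broken circuit in $A$. Thus $|\chi-\mathbf 1[W=\emptyset]|$ is at most the number of independent members of $\cD$ inside $W$. The expectation of this number is at most $\Delta$. Consequently,
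\[
|p-p_0'|\leq2\Delta\leq2e^{m\rho}\sum_C\rho^{|C|-1},
\]
where $C$ ranges over the circuits in $X$. For a fixed $S$, Lemma~\ref{dkrt} and~\eqref{fourier} bound the last sum by $\sum_{k\geq4}3^cm^{k-2}\rho^{k-1}/k!\leq e^{m\rho}3^cm^2\rho^3/24$. In the query setting, Lemma~\ref{count} bounds it by $e^{m\rho}2^{c/2}m^{3/2}\rho^2/6$.
\end{proof}

\end{document}
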